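\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Parabolic equations with state-dependent delay:\\
a short proof of smoothness on the solution manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krisztin and Rezounenko showed that a parabolic equation with a discrete
state-dependent delay has $C^1$ evolution operators on its solution
manifold. We give a short proof. A single application of the inverse
function theorem, on a time interval of arbitrary length, yields local
existence, uniqueness, smooth dependence and the variational equation.
The semiflow is global and extends to the ambient Banach space.
\end{abstract}

\section{Introduction}

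Many processes in biology and control respond to their past as well as
to their present state, and are modelled by delay equations. When the
delay is constant, continuous histories form a suitable phase space, for
both ordinary \cite{Hale} and partial \cite{Wu} differential equations.

A delay that depends on the state changes this picture, because a
continuous history may then have several continuations \cite{Driver}.
Lipschitz histories restore uniqueness; see \cite{MPNP} and, for later
approaches, \cite{Nishiguchi,FW}. For ordinary equations,
Walther \cite{Walther03} obtained $C^1$ solution operators on the
\emph{solution manifold}, which consists of the $C^1$ histories that
satisfy the equation at time zero. His theory is surveyed in
\cite{HKWW}, and the global shape of the manifold is described in the
recent papers \cite{Walther26,DiPaulo}.

For partial differential equations, a set of this kind served as a phase
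space in \cite{RZ}. Krisztin and Rezounenko \cite{KR} proved that the
evolution operators of a parabolic equation are $C^1$ on its solution
manifold. Smoothness of parabolic semiflows is also the subject of
\cite{LYP}, and well-posedness for other evolution equations is studied
in \cite{AW}.

The proof in \cite{KR} follows Walther's scheme. Mild solutions are
obtained from an existence theorem for compact semigroups and are shown
to be classical by H\"older estimates. Then a contraction is constructed
on a small ball, for a short time, with the initial history varying in a
chart of the manifold. The invariance of the ball alone takes ten
estimates. Finally, the local solution maps have to be combined, and the
variational equation needs its own regularity argument.

Our aim is to prove the main result of \cite{KR}, its Theorem~3, without
these steps. We add to the right-hand side the constant by which the
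initial history fails to satisfy the equation at time zero. The constant
vanishes on the manifold, and it makes every history in the ambient space
admissible. On any interval $[-h,T]$ the corrected problem takes the form
\[
\Psi(u)=E\varphi ,
\]
where $\varphi$ is the initial history and $E$ is a bounded linear
operator. A Neumann series shows that $\Psi$ is a $C^1$ diffeomorphism
onto an open set. Injectivity gives uniqueness, openness gives local
existence, and the formula $u=\Psi^{-1}(E\varphi)$ gives smoothness. We
use only calculus in Banach spaces, Gronwall's inequality and textbook
facts on linear semigroups.

The ingredients have earlier sources. Robbin \cite{Robbin} obtained
existence and smooth dependence for ordinary differential equations from
the implicit function theorem. Deducing local existence by translating an
error term in time is Hamilton's device \cite[Section~5]{Hamilton}. The
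bound on the derivative of the delay term in the supremum norm goes back
to \cite{MPNP,Walther03}. The subtraction of the initial value of the
integrand, which is what produces our correction, comes from Walther's
integral equation \cite{Walther03,HKWW}. Lemmas~\ref{lem:F}
and~\ref{lem:linear} are standard, and Lemma~\ref{lem:manifold} follows
\cite[Lemma~1]{KR}; all three are proved below. What we add is the
reduction of the whole theorem to Proposition~\ref{prop:diffeo}.

Section~2 solves the corrected problem, and Section~3 deduces the main
theorem. Section~4 gives an example.

\section{Preliminaries and well-posedness}

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$. Fix $h>0$ and let
$C=C([-h,0];H)$, with the maximum norm. We write
$u_t(\theta)=u(t+\theta)$ for $\theta\in[-h,0]$ and consider
\begin{equation}\label{eq:main}
\dot u(t)+Au(t)=F(u_t),\qquad u_0=\varphi .
\end{equation}
The hypotheses of \cite{KR} are assumed throughout.
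\begin{itemize}
\item[\bf(H1)] $-A$ generates a compact $C_0$-semigroup $e^{-At}$ on $H$.
\item[\bf(H2)] $F(\varphi)=B(\varphi(-r(\varphi)))$, with $B:H\to H$
bounded and Lipschitz and $r:C\to[0,h]$ Lipschitz.
\item[\bf(H3)] The semigroup is analytic.
\item[\bf(H4)] The maps $r:C\to[0,h]$ and $B:H\to D(A^\alpha)$ are $C^1$,
for some $\alpha>0$.
\end{itemize}
Put $H_\alpha=D(A^\alpha)$, with norm $\|\cdot\|_\alpha$. As usual, the
power is taken of $A+\omega$, with $\omega$ large, if the spectrum of $A$
is not contained in the open right half-plane. The space $H_\alpha$ is
continuously embedded in $H$. After decreasing $\alpha$ we may assume
$\alpha<1$.

We quote two facts about the linear equation. First, for each $T>0$
there is $M$ such that
\begin{equation}\label{eq:analytic}
\|Ae^{-At}\xi\|\le Mt^{\alpha-1}\|\xi\|_\alpha
\qquad(0<t\le T,\ \xi\in H_\alpha);
\end{equation}
see \cite[Theorem~2.6.13]{Pazy}. Second, if $u,f\in C([0,T];H)$, and if
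$u$ is $C^1$ and satisfies $\dot u+Au=f$ on $(0,T)$, then
\begin{equation}\label{eq:voc}
u(t)=e^{-At}u(0)+\int_0^te^{-A(t-s)}f(s)\,ds\qquad(0\le t\le T);
\end{equation}
see \cite[Section~4.2]{Pazy}.

Histories and trajectories will lie in the spaces
\begin{align*}
X&=\{\varphi\in C^1([-h,0];H):\ \varphi(0)\in D(A)\},\\
W_T&=\{u\in C^1([-h,T];H):\ u|_{[0,T]}\in C([0,T];D(A))\}.
\end{align*}
Since $A$ is closed, they are Banach spaces with the norms
\begin{align*}
\|\varphi\|_X&=\|\varphi\|_C+\|\dot\varphi\|_C+\|A\varphi(0)\|,\\
\|u\|_{W_T}&=\max_{[-h,T]}\|u\|+\max_{[-h,T]}\|\dot u\|
 +\max_{[0,T]}\|Au\|.
\end{align*}
We have $\|u_t\|_X\le\|u\|_{W_T}$, and $t\mapsto u_t\in X$ is continuous
by the uniform continuity of $u$, $\dot u$ and $Au$. Hence
\begin{equation}\label{eq:segment}
[0,T]\times W_T\ni(t,u)\longmapsto u_t\in X\quad\text{is continuous.}
\end{equation}
We also use the space $Y_T=\{g\in C([0,T];H_\alpha):g(0)=0\}$, with the
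maximum norm, and the notation $|u|_t=\max_{-h\le s\le t}\|u(s)\|$.

The \emph{defect} of a history $\varphi\in X$ is
\[
\Gamma(\varphi)=\dot\varphi(0)+A\varphi(0)-F(\varphi)\in H .
\]
In this section we solve the corrected problem
\begin{equation}\label{eq:corrected}
\dot u(t)+Au(t)=F(u_t)+\Gamma(\varphi),\qquad u_0=\varphi\in X .
\end{equation}
It coincides with \eqref{eq:main} when $\Gamma(\varphi)=0$. For
$u\in W_T$, the differential equation in \eqref{eq:corrected} says
exactly that $\Gamma(u_t)=\Gamma(\varphi)$.

\begin{definition}
Let $u\in C([-h,T];H)$ with $u_0=\varphi$. We call $u$ a \emph{mild
solution} of \eqref{eq:corrected} if \eqref{eq:voc} holds with
$f(s)=F(u_s)+\Gamma(\varphi)$. We call it a \emph{classical solution} if
on $(0,T)$ it is $C^1$, takes values in $D(A)$ and satisfies the
differential equation.
\end{definition}

\begin{lemma}\label{lem:F}
The map $F:C\to H_\alpha$ is continuous, and $F:X\to H_\alpha$ is $C^1$.
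There is a continuous function $m:X\to[0,\infty)$ such that
\begin{equation}\label{eq:weak}
\|DF(\varphi)\chi\|_\alpha\le m(\varphi)\|\chi\|_C
\qquad(\varphi,\chi\in X).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=B\circ P$ with $P(\varphi)=\varphi(-r(\varphi))$. The map
$P:C\to H$ is continuous, because $r$ and the evaluation
$C\times[-h,0]\to H$ are. For $\varphi,\chi\in X$ put $\rho=r(\varphi)$
and $\delta=r(\varphi+\chi)-\rho=Dr(\varphi)\chi+o(\|\chi\|_C)$. Then
\begin{align*}
P(\varphi+\chi)-P(\varphi)
&=\varphi(-\rho-\delta)-\varphi(-\rho)+\chi(-\rho-\delta)\\
&=-\delta\dot\varphi(-\rho)+o(|\delta|)+\chi(-\rho)
  +O(|\delta|\,\|\chi\|_X).
\end{align*}
Thus $P:X\to H$ is differentiable, with
\[
DP(\varphi)\chi=\chi(-r(\varphi))
 -\dot\varphi(-r(\varphi))\,Dr(\varphi)\chi .
\]
This operator is norm-continuous in $\varphi\in X$. Indeed,
$\dot\varphi(-r(\varphi))$ and $Dr(\varphi)$ are continuous in $\varphi$,
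and
$\|\chi(-r(\varphi))-\chi(-r(\psi))\|\le|r(\varphi)-r(\psi)|\,\|\chi\|_X$.
The chain rule now gives the lemma, with
\[
m(\varphi)=\|DB(P(\varphi))\|_{H\to H_\alpha}
\bigl(1+\|\dot\varphi\|_C\,\|Dr(\varphi)\|_{C\to\mathbb R}\bigr).
\qedhere
\]
\end{proof}

In particular, $\Gamma:X\to H$ is $C^1$, and classical solutions are mild.

For $\varphi\in X$ and $g\in Y_T$, set $E\varphi=\varphi$ and $Kg=0$ on
$[-h,0]$. For $0\le t\le T$ set
\[
(E\varphi)(t)=\varphi(0)+\int_0^te^{-As}\dot\varphi(0)\,ds,\qquad
(Kg)(t)=\int_0^te^{-A(t-s)}g(s)\,ds .
\]

\begin{lemma}\label{lem:linear}
The operators $E:X\to W_T$ and $K:Y_T\to W_T$ are linear and bounded. The
function $z=E\varphi+Kg$ satisfies
\[
\dot z(t)+Az(t)=\dot\varphi(0)+A\varphi(0)+g(t)\qquad(0\le t\le T).
\]
\end{lemma}

\begin{proof}
On $[0,T]$ the derivative of $E\varphi$ is $e^{-At}\dot\varphi(0)$, which
matches $\dot\varphi$ at $t=0$. The identity
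$A\int_0^te^{-As}\xi\,ds=\xi-e^{-At}\xi$, valid for all $\xi\in H$, gives
\[
A(E\varphi)(t)=A\varphi(0)+\dot\varphi(0)-e^{-At}\dot\varphi(0).
\]
This proves the claims for $E$.

Let $y=Kg$, and extend $g$ continuously by zero to negative times. By
\eqref{eq:analytic} and the closedness of $A$, we have $y(t)\in D(A)$ and
\[
Ay(t)=\int_0^TAe^{-As}g(t-s)\,ds,\qquad
\|Ay(t)\|\le\frac{MT^\alpha}{\alpha}\|g\|_{Y_T}.
\]
Both $y$ and $Ay$ are continuous by dominated convergence. For
$0\le t<T$ and $\delta\downarrow0$,
\[
\frac{y(t+\delta)-y(t)}{\delta}
=\frac{e^{-A\delta}-I}{\delta}\,y(t)
+\frac1\delta\int_t^{t+\delta}e^{-A(t+\delta-s)}g(s)\,ds
\longrightarrow g(t)-Ay(t).
\]
A continuous function with a continuous right derivative is $C^1$, so
$\dot y=g-Ay$ on $[0,T]$. Since $y(0)=0$ and $\dot y(0)=g(0)=0$, the
function $y$ is $C^1$ across $t=0$. Each of $y$, $Ay$ and $\dot y$ is
bounded by a constant times $\|g\|_{Y_T}$.
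\end{proof}

For $u\in C([-h,T];H)$ define $N(u)\in Y_T$ by
$N(u)(t)=F(u_t)-F(u_0)$, and let
\[
\Psi:W_T\to W_T,\qquad \Psi(u)=u-KN(u).
\]

\begin{proposition}\label{prop:diffeo}
For every $T>0$, the map $\Psi$ is a $C^1$ diffeomorphism of $W_T$ onto
an open subset of $W_T$.
\end{proposition}

\begin{proof}
By \eqref{eq:segment} and Lemma~\ref{lem:F}, the map
$(t,u)\mapsto DF(u_t)$ is norm-continuous. Since $[0,T]$ is compact,
$DF(w_t)\to DF(u_t)$ uniformly in $t$ as $w\to u$ in $W_T$. By the mean
value inequality, $N:W_T\to Y_T$ is therefore $C^1$, with
\[
(DN(u)v)(t)=DF(u_t)v_t-DF(u_0)v_0 .
\]
So $\Psi$ is $C^1$. Fix $u,w\in W_T$ and put
\[
L=K\int_0^1DN\bigl(w+\sigma(u-w)\bigr)\,d\sigma .
\]
Then $\Psi(u)-\Psi(w)=(I-L)(u-w)$, and $I-L=D\Psi(u)$ when $w=u$. It
suffices to show that $I-L$ is invertible. Then $\Psi$ is injective and
has an invertible derivative at every point, and the inverse function
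theorem gives the claim.

Let $\mu$ be the maximum of $m(w_t+\sigma(u_t-w_t))$ over
$(t,\sigma)\in[0,T]\times[0,1]$. If $v\in W_T$ and $v_0=0$, then by
\eqref{eq:weak} we have $Lv=Kg$ with $\|g(s)\|_\alpha\le\mu|v|_s$. The
definition of $K$ and its boundedness give, respectively,
\[
|Lv|_t\le c\int_0^t|v|_s\,ds\quad(0\le t\le T),
\qquad \|Lv\|_{W_T}\le c\,|v|_T ,
\]
with $c$ independent of $v$ and $t$. These inequalities apply to every
function in the range of $L$, since such a function vanishes on $[-h,0]$.
For arbitrary $v\in W_T$, the first one gives
$|L^{n+1}v|_t\le|Lv|_T\,(ct)^n/n!$ by induction. The second then gives
\[
\|L^{n+2}\|\le c\,\|L\|\,\frac{(cT)^n}{n!}\qquad(n\ge0).
\]
Hence $\sum_{n\ge0}L^n$ converges in norm and inverts $I-L$.
\end{proof}

\begin{theorem}\label{thm:wp}
For every $\varphi\in X$ and $T>0$, problem \eqref{eq:corrected} has
exactly one mild solution $S_T(\varphi)$ on $[-h,T]$. It belongs to $W_T$
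and satisfies the differential equation on all of $[0,T]$. Moreover,
$S_T=\Psi^{-1}\circ E$, so $S_T:X\to W_T$ is $C^1$.
\end{theorem}

\begin{proof}
\emph{1. Reformulation.} Let $u\in C([-h,T];H)$ with $u_0=\varphi$. By
Lemma~\ref{lem:linear}, the function $z=E\varphi+KN(u)$ lies in $W_T$ and
satisfies
\[
\dot z(t)+Az(t)=F(u_t)+\Gamma(\varphi)\quad(0\le t\le T),
\qquad z_0=\varphi .
\]
Formula \eqref{eq:voc}, applied to $z$, shows that $u$ is a mild solution
if and only if $u=z$. Thus the mild solutions are exactly the $u\in W_T$
with $\Psi(u)=E\varphi$ (an equation which forces $u_0=\varphi$), and
they satisfy the differential equation on $[0,T]$. In view of
Proposition~\ref{prop:diffeo}, only existence remains to be proved.

\emph{2. Local existence.} Put $g=N(E\varphi)$, so that
$\Psi(E\varphi)=E\varphi-Kg$. The translates
$g^\varepsilon(t)=g(\max\{t-\varepsilon,0\})$ vanish on $[0,\varepsilon]$
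and tend to $g$ in $Y_T$ as $\varepsilon\downarrow0$. The range of $\Psi$
is open, so for small $\varepsilon>0$ there is $u\in W_T$ with
\[
\Psi(u)=E\varphi-Kg^\varepsilon .
\]
On $[-h,\varepsilon]$ this reads $u=E\varphi+KN(u)$. Hence $u$ is a
solution on that interval.

\emph{3. Continuation.} Let $b$ be the supremum of the $T$ for which a
solution on $[-h,T]$ exists, and suppose $b<\infty$. By uniqueness these
solutions define one function $u$ on $[-h,b)$. By (H2),
$\|F(\psi)\|\le c(1+\|\psi\|_C)$ for some $c$ and all $\psi\in C$. So
\eqref{eq:voc} and Gronwall's inequality show that $|u|_t$, and hence
$\|F(u_t)\|$, is bounded on $[0,b)$. By dominated convergence,
\eqref{eq:voc} extends $u$ to a mild solution on $[-h,b]$. By Step~1,
$u_b\in X$ and $\Gamma(u_b)=\Gamma(\varphi)$. Step~2 provides a solution
$w\in W_\varepsilon$ with initial history $u_b$. Setting $u(b+t)=w(t)$
extends $u$ to a solution of \eqref{eq:corrected} in $W_{b+\varepsilon}$,
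which contradicts the choice of $b$.
\end{proof}

\section{The solution manifold}

The solution manifold of \eqref{eq:main} is the zero set of the defect,
\[
X_F=\{\varphi\in X:\ \dot\varphi(0)+A\varphi(0)=F(\varphi)\}
=\Gamma^{-1}(0).
\]

\begin{lemma}\label{lem:manifold}
The set $X_F$, if nonempty, is a $C^1$ submanifold of $X$, with tangent
spaces $T_\varphi X_F=\ker D\Gamma(\varphi)$.
\end{lemma}

\begin{proof}
Fix $\varphi\in X_F$. Define a bounded operator $Q:H\to X$ by
$(Q\xi)(\theta)=n^{-1}\sin(n\theta)\,\xi$. Then
$D\Gamma(\varphi)Q=I-DF(\varphi)Q$. Since $\|Q\xi\|_C\le\|\xi\|/n$,
estimate \eqref{eq:weak} shows that this operator is invertible on $H$
for large $n$. Thus $D\Gamma(\varphi)$ has a bounded right inverse, so it
is onto and its kernel is complemented. The implicit function theorem
gives the claim.
\end{proof}

We can now prove the main result.

\begin{theorem}[{cf.\ \cite[Theorem~3]{KR}}]\label{thm:main}
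Under {\rm(H1)--(H4)} the following statements hold.
\begin{itemize}
\item[\rm(i)] For each $\varphi\in X_F$, problem \eqref{eq:main} has a
solution
\[
x^\varphi\in C^1([-h,\infty);H)\cap C([0,\infty);D(A)).
\]
Every mild or classical solution with initial history $\varphi$ is a
restriction of $x^\varphi$.
\item[\rm(ii)] The formula $G(t,\varphi)=x^\varphi_t$ defines a
continuous semiflow $G:[0,\infty)\times X_F\to X_F$, and
$G_t=G(t,\cdot)$ is $C^1$ for every $t\ge0$.
\item[\rm(iii)] If $\varphi\in X_F$ and $\chi\in T_\varphi X_F$, then
$DG_t(\varphi)\chi=v_t$ for all $t\ge0$, where $v$ is the unique function
in $C^1([-h,\infty);H)\cap C([0,\infty);D(A))$ with
\begin{equation}\label{eq:var}
\dot v(t)+Av(t)=DF(G(t,\varphi))v_t\quad(t\ge0),\qquad v_0=\chi .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Problems \eqref{eq:main} and \eqref{eq:corrected} coincide on $X_F$, so
(i) follows from Theorem~\ref{thm:wp}.

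For \emph{all} $\varphi\in X$ put $G(t,\varphi)=(S_T(\varphi))_t$, with
any $T>t$. By uniqueness, the choice of $T$ does not matter. The map $G$
is continuous by \eqref{eq:segment}. Each $G_t:X\to X$ is $C^1$, being
$S_T$ followed by a bounded linear map. Problem \eqref{eq:corrected} says
that
\begin{equation}\label{eq:conserved}
G_0(\varphi)=\varphi,\qquad \Gamma(G_t(\varphi))=\Gamma(\varphi)
\qquad(\varphi\in X,\ t\ge0).
\end{equation}
Hence time translates of solutions are solutions, and
$G_{t+s}=G_t\circ G_s$ by uniqueness. Also, $X_F$ is invariant.
Restriction to this submanifold proves (ii).

For (iii), let $v=DS_T(\varphi)\chi\in W_T$, so that
$v_t=DG_t(\varphi)\chi$ on $[0,T]$. Differentiating \eqref{eq:conserved}
in the direction $\chi$ gives
\[
v_0=\chi,\qquad D\Gamma(G_t(\varphi))v_t=D\Gamma(\varphi)\chi=0 ,
\]
which is \eqref{eq:var} on $[0,T]$. By \eqref{eq:voc} and
\eqref{eq:weak}, the difference $w$ of two solutions of \eqref{eq:var} in
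$W_T$ satisfies $|w|_t\le c\int_0^t|w|_s\,ds$ for some $c$, so $w=0$.
Thus $v$ is unique, and the functions obtained for different $T$ agree.
\end{proof}

\begin{remark}
Theorem~3 of \cite{KR} is printed with $X$ in place of $X_F$, and with
$+Av$ on the right of the variational equation. We have stated the
intended version. The abstract, introduction and Proposition~6 of
\cite{KR} all work on $X_F$, and this is necessary: if a classical
solution of \eqref{eq:main} has $u_t\in X$ for some $0<t<h$, then
$\dot u$ is continuous at $0$, and the closedness of $A$ gives
$\Gamma(\varphi)=0$. The sign in \eqref{eq:var} is dictated by
\eqref{eq:main}. Part (i) shows in addition that the existence times
$t(\varphi)$ of \cite{KR} are infinite.
\end{remark}

\begin{remark}
We did not use the compactness of the semigroup, the Hilbert structure of
$H$, or the global Lipschitz property of $r$. The map $F$ entered only
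through Lemma~\ref{lem:F} and, for continuation, through its linear
growth. The estimates in \cite{KR} also use the condition
\begin{equation}\label{eq:extra}
\|B(\xi)-B(\eta)\|_\alpha\le L_{B,\alpha}\|\xi-\eta\|
\qquad(\xi,\eta\in H),
\end{equation}
introduced just before Remark~3 there. It is not needed here.
\end{remark}

\section{An example with a threshold delay}

We close with an equation that satisfies (H1)--(H4) but not
\eqref{eq:extra}. Let $p:H\to\mathbb R$ be $C^1$, with $p\ge p_0>1/h$ and
$\|Dp\|\le p_1$. The threshold condition
\[
\int_{-r(\varphi)}^0p(\varphi(s))\,ds=1
\]
determines a unique $r(\varphi)\in(0,h)$. The delay in
\cite[Section~4]{KR} is of this form, with
$p(\xi)=c_1/(c_2+\|\xi\|^2)+c_3$ and $c_i>0$; our conditions hold for it
when $c_3h>1$. By the implicit function theorem $r$ is $C^1$ on $C$, and
\[
Dr(\varphi)\chi=-\frac{1}{p(\varphi(-r(\varphi)))}
\int_{-r(\varphi)}^0Dp(\varphi(s))\chi(s)\,ds .
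\]
So $r$ is Lipschitz, with constant at most $hp_1/p_0$.

Let $\Omega$ be a bounded domain and let $A$ be the negative Dirichlet
Laplacian, with orthonormal eigenfunctions $e_k$ and eigenvalues
$\lambda_k\to\infty$. Choose a smooth function $\beta$ supported in
$(-\frac12,\frac12)$ with $\beta(0)=1$, and put
\[
B(\xi)=\sum_{k\ge1}\beta\bigl(\langle\xi,e_1\rangle-k\bigr)\,e_k .
\]
Near any point at most one term is nonzero. Hence $B$ is bounded and
Lipschitz as a map into $H$, and smooth as a map into $D(A)$. Thus
(H1)--(H4) hold and Theorem~\ref{thm:main} applies. On the other hand,
\[
\bigl\|B(ke_1)-B\bigl((k+\tfrac12)e_1\bigr)\bigr\|_\alpha
=\|A^\alpha e_k\|=\lambda_k^\alpha\longrightarrow\infty ,
\]
so \eqref{eq:extra} fails for every $\alpha>0$.

\end{document}
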